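\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Uniqueness of Conformal Vectors over $\C$]{On Uniqueness of Conformal Vectors over the Complex Numbers and the Size of the Vertex Algebra Automorphism Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for the full vertex algebra automorphism group of a simple $C_2$-cofinite complex vertex operator algebra of strong CFT type. Either the group is finite and the conformal vector is unique, or the group is infinite-dimensional and has essentially the same growth as the algebra itself. The second case occurs exactly when the square of some nonzero primary field vanishes. We also give a criterion that does not require $C_2$-cofiniteness. The conformal vector is shown to be unique for all extensions of Virasoro minimal models, for the non-lattice orbifolds of central charge one, and for all universal principal $W$-algebras at non-critical levels. The complex moonshine module belongs to the second case.
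\end{abstract}

\maketitle

\section{Introduction}

A vertex operator algebra (VOA) consists of a vertex algebra $V$ and a choice of conformal vector $\omega$ \cite{Bo,FLM}. To know how much freedom this choice involves, one must compare the group $\Aut V$ of all vertex algebra automorphisms with the stabilizer $\Aut_\omega V$ of $\omega$. The smaller group is well understood. It is algebraic if $V$ is finitely generated \cite{DG2}, and for rational $V$ of CFT type it is finite exactly when $V_1=0$ \cite{Ha}.

Matsuo and Nagatomo \cite{MN} computed $\Aut V$ for the Heisenberg VOA of rank one, and pointed out that other VOAs have conformal vectors depending on infinitely many parameters. For simple $V$ of strong CFT type, Moriwaki \cite{Mo} obtained a decomposition
$$\Aut V=\Aut^-V\cdot\Aut_\omega V\cdot\Aut^+V.$$
The first factor is an explicit subspace of $V_1$. The last consists of the automorphisms $f$ for which $f-\mathrm{id}$ raises weights. He proved that $\Aut^+V$ is trivial for a real VOA with a positive-definite invariant form. Positivity gives no information about complex automorphisms, and to our knowledge $\Aut^+V$ over $\C$ was not known even for the Ising model.

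This paper gives a necessary and sufficient condition for $\Aut^+V$ to be trivial over $\C$, and measures the group when it is not. Call $w\in V$ \emph{square-zero} if $w(n)w=0$ for all $n\geq-1$. Our main result (Theorem \ref{main}) states that a simple $C_2$-cofinite VOA of strong CFT type satisfies exactly one of the following.
\begin{itemize}
\item It has no nonzero square-zero vector. Then $\omega$ is its only conformal vector, and $\Aut V$ is finite.
\item It has a nonzero \emph{primary} square-zero vector. Then $\Aut^+V$ contains a group $\exp\n$, where $\n$ is a graded Lie algebra with at least $\dim V_n/(Cn)-C$ independent elements of degree at most $n+C\sqrt n$, for some constant $C$.
\end{itemize}
The derivations of degree $n>0$ form a space of dimension at most $\dim V_{n+2}$, so in the second case the group is almost as large as it could be. For VOAs that are not $C_2$-cofinite we prove a similar criterion, with a weaker nilpotency condition (Theorem \ref{criterion}).

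The reduction to primary vectors makes the criterion usable. It shows that the conformal vector is unique for every extension of a Virasoro minimal model, and for the orbifolds $V_{\Z\alpha}^+$ and $V_{A_1}^\Gamma$ with zero weight one space (Theorems \ref{minimal} and \ref{cone}). A separate argument gives uniqueness for all universal principal $W$-algebras at non-critical levels (Theorem \ref{walg}). These results might suggest that $V_1=0$ always suffices, but this fails already at central charge $5$. The example lies in the moonshine module $V^\natural$. Thus the real form of $V^\natural$ has the Monster as its full automorphism group \cite{Mo}, while the complex form has $e^{(4\pi+o(1))\sqrt n}$ independent one-parameter groups of degree at most $n$ (Theorem \ref{moon}).

The proof has three steps. First, the top homogeneous component of a new conformal vector has commuting, locally nilpotent modes. The use of extreme components follows \cite{Mo}, and the passage from locally finite to locally nilpotent operators is familiar from affine algebraic geometry \cite{FZ,AG}. The second step is the main one. Zhu's change of variable $z\mapsto e^z-1$ \cite{Zh} turns a homogeneous nilpotent vector into an inhomogeneous one, and the lowest component of the result is again nilpotent. Hence a nilpotent vector of minimal weight is fixed by the change of variable up to a multiple of the vacuum, and this forces it to be primary modulo the vacuum. Third, in the $C_2$-cofinite case $V_n$ is spanned by products of $O(\sqrt n)$ generators \cite{GN}. This produces square-zero vectors and the Lie algebra $\n$. For root vectors of weight one, nilpotency in $C_2$-cofinite VOAs goes back to \cite{DM2}.

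Section 2 collects the results that we quote. Section 3 relates automorphisms to nilpotent vectors, and Section 4 reduces these to primary vectors. The dichotomy is proved in Section 5. Section 6 treats the families with a unique conformal vector, and Section 7 treats the moonshine module.

\section{Preliminaries and Notation}

\subsection{Preliminaries}\mbox{}

The base field is $\C$. Throughout, $(V,\omega)$ is a VOA of \emph{CFT type}: $V=\bigoplus_{n\geq0}V_n$, $\dim V_n<\infty$ and $V_0=\C\1$. It is of \emph{strong CFT type} if also $L(1)V_1=0$. We write $Y(a,z)=\sum a(n)z^{-n-1}$ and $T=L(-1)$. As in \cite{Mo}, a \emph{conformal vector} is any $a\in V$ whose modes satisfy the Virasoro relations, with $a(0)=T$ and with $a(1)$ diagonalizable with integer eigenvalues. It need not be homogeneous.

A homogeneous vector is \emph{quasi-primary} if it is killed by $L(1)$, and \emph{primary} if it is killed by all $L(n)$ with $n\geq1$. By the representation theory of $\mathfrak{sl}_2$, the operator $L(1)T$ is invertible on $V_n$ for $n\geq1$. Hence $T$ is injective on $V_{\geq1}$, and $TV$ contains no nonzero quasi-primary vector.

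A \emph{derivation} is an operator satisfying the Leibniz rule for every product $a(n)b$. Every zero mode $a(0)$ is a derivation. A derivation has \emph{degree} $d$ if it maps each $V_n$ to $V_{n+d}$. If $D$ is a locally nilpotent derivation that raises weights, then $\exp D\in\Aut^+V$.

\begin{prop}[{\cite[Sections 3 and 4]{Mo}}]\label{mo}
\mbox{}
\begin{enumerate}
\item The map $f\mapsto f(\omega)$ is a bijection from $\Aut^+V$ to the set of conformal vectors in $\omega+V_{\geq3}$.
\item If $b\in V_n$, $n\geq2$ and $b(0)=0$, then $b\in TV$.
\item If $V_1=0$, then every conformal vector lies in $\omega+V_{\geq3}$.
\end{enumerate}
\end{prop}

In particular, if $V_1=0$ and $\Aut^+V=\{1\}$, then $\omega$ is the only conformal vector and $\Aut V=\Aut_\omega V$.

\begin{prop}[{\cite[Lemma 3.1]{DM1}}]\label{inj}
If $V$ is simple, then the map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.
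\end{prop}

By induction, the map $a_1\otimes\dots\otimes a_m\mapsto Y(a_1,z_1)\cdots Y(a_m,z_m)\1$ is then injective on $V^{\otimes m}$.

Define numbers $c_j$ by $\exp(\sum_{j\geq1}c_jz^{j+1}\partial_z)\,z=e^z-1$. The first two are $c_1=1/2$ and $c_2=-1/12$. Set $R=\exp(\sum_{j\geq1}c_jL(j))$.

\begin{prop}[{\cite[Section 4.2]{Zh}, \cite{Hu}, \cite[Chapter 6]{FB}}]\label{zhu}
For all $a\in V$,
$$R\,Y(a,z)\,R^{-1}=Y(e^{zL(0)}Ra,\,e^z-1).$$
\end{prop}

The VOA $V$ is \emph{$C_2$-cofinite} if the span of the vectors $a(-2)b$ has finite codimension.

\begin{prop}[{\cite[Proposition 8]{GN}}]\label{gn}
If $V$ is $C_2$-cofinite, then there is an integer $M$ such that $V$ is spanned by the vectors
$$u_1(-n_1)\cdots u_k(-n_k)\1,\qquad n_1>\dots>n_k>0,$$
with homogeneous $u_i\in V_1\oplus\dots\oplus V_M$.
\end{prop}

Such a vector has weight at least $k(k+1)/2$. So only those with $k\leq\sqrt{2n}$ occur in $V_n$.

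\subsection{Notation}\mbox{}

The following symbols and terms are used below.

\medskip
\begin{tabular}{ll}
$V_{\geq n}$ & $\bigoplus_{k\geq n}V_k$.\\
$\Aut V$ & The group of all vertex algebra automorphisms.\\
$\Aut_\omega V$ & $\{f\in\Aut V\mid f(\omega)=\omega\}$.\\
$\Aut^+V$ & $\{f\in\Aut V\mid (f-\mathrm{id})V_n\subset V_{\geq n+1}\text{ for all }n\}$.\\
$w$ is \emph{commutative} & $w(n)w=0$ for all $n\geq0$.\\
$w$ is \emph{nilpotent} & $w$ is commutative, and $w(n)$ is locally\\
 & nilpotent on $V$ for all $n\geq0$.\\
$w$ is \emph{square-zero} & $w(n)w=0$ for all $n\geq-1$.
\end{tabular}
\medskip

All modes of a commutative vector $w$ commute with each other, and only finitely many $w(n)$ with $n\geq0$ are nonzero on a given vector. Hence, if $w$ is nilpotent, each $v\in V$ is killed by all sufficiently long products of the modes $w(n)$, $n\geq0$.

\section{Construction of Automorphisms from Nilpotent Vectors}

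In this section, we pass from automorphisms to nilpotent vectors and back.

\begin{lem}\label{low}
If $w\neq0$ is nilpotent (resp.\ square-zero), then so is its nonzero homogeneous component of lowest weight. If $w$ is nilpotent, then so is every vector in $w+\C\1$.
\end{lem}

\begin{proof}
Let $y$ be the lowest component, and let $v$ be homogeneous. Then $y(n)y$ is a homogeneous component of $w(n)w$, and $y(n)^rv$ is a homogeneous component of $w(n)^rv$. This proves the first assertion. The second holds because $\1(n)=0$ and $w(n)\1=0$ for $n\geq0$.
\end{proof}

\begin{lem}\label{top}
If $\Aut^+V\neq\{1\}$, then $V$ has a nonzero homogeneous nilpotent vector of positive weight.
\end{lem}

\begin{proof}
Take $1\neq f\in\Aut^+V$ and set $a=f(\omega)$. By Proposition \ref{mo}, the highest nonzero component $w$ of $a$ has weight $d\geq3$.

The component of $a(n)a$ in weight $2d-n-1$ is $w(n)w$. We have $a(0)a=Ta$, $a(1)a=2a$ and $a(3)a\in\C\1$, and $a(n)a=0$ for the other $n\geq0$. Since $2d-1>d+1$, $2d-2>d$ and $2d-4>0$, the vector $w$ is commutative.

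Let $v$ be homogeneous. Then $w(n)^rv$ is the component of $a(n)^rv$ in weight $\wt v+r(d-n-1)$. For $n=0$, the equality $a(0)=T$ gives $w(0)=0$. For $n=1$, the vectors $a(1)^rv$ span a finite-dimensional space, so their weights are bounded and $w(1)^rv=0$ for large $r$. For $n\geq2$, the operator $a(n)=fL(n-1)f^{-1}$ is locally nilpotent, and hence so is $w(n)$.
\end{proof}

The next lemma uses the vanishing argument known from principal subspaces \cite{SF}.

\begin{lem}\label{sqnil}
A square-zero vector is nilpotent.
\end{lem}

\begin{proof}
Let $w$ be square-zero and $v\in V$. Choose $k$ with $w(n)v=0$ for $n\geq k$. Since the modes of $w$ commute,
$$F=Y(w,z_1)\cdots Y(w,z_m)v\in(z_1\cdots z_m)^{-k}V[[z_1,\dots,z_m]].$$
As $Y(w,z)^2=Y(w(-1)w,z)=0$, the series $F$ vanishes when $z_i=z_j$. Thus each homogeneous part of $(z_1\cdots z_m)^kF$ is divisible by $\prod_{i<j}(z_i-z_j)$. Every monomial in $F$ therefore has degree at least $m(m-1)/2-km$. The vector $w(n)^mv$ is the coefficient of a monomial of degree $-(n+1)m$, so it vanishes for large $m$.
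\end{proof}

Suppose that $V$ is simple and that $w\neq0$ is homogeneous. By Proposition \ref{inj}, there is a largest $n\in\Z$ with $w(n)w\neq0$. For this $n$, set
$$S(w)=w(n)w.$$
Then $w$ is commutative if and only if $\wt S(w)\geq2\wt w$, and it is square-zero if and only if $\wt S(w)>2\wt w$.

\begin{lem}\label{double}
Let $V$ be simple, and let $w\neq0$ be homogeneous and commutative. Then $S(w)$ is commutative. If $w$ is nilpotent, square-zero, quasi-primary or primary, then $S(w)$ has the same property.
\end{lem}

\begin{proof}
Write $S(w)=w(-j-1)w$ with $j\geq0$. Then
$$Y(S(w),z)=\tfrac1{j!}\,\partial_z^jY(w,z)\cdot Y(w,z).$$
All modes on the right commute, so $S(w)$ is commutative. If $Y(w,z)^2=0$, then $Y(S(w),z)^2=0$. For $n\geq0$, the mode $S(w)(n)$ is a sum of multiples of $w(k)w(l)$ with $k\geq0$ or $l\geq0$. Hence $S(w)$ is nilpotent if $w$ is.

If $w$ is primary and $n\geq1$, then $L(n)S(w)=[L(n),w(-j-1)]w$ is a multiple of $w(n-j-1)w$, which is zero by the choice of $j$. The same computation with $n=1$ applies when $w$ is quasi-primary.
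\end{proof}

\begin{prop}\label{vector}
Let $V$ be simple, and let $w\neq0$ be a quasi-primary nilpotent vector of positive weight. Then $V$ has commuting nonzero locally nilpotent derivations $D_1,D_2,\dots$ of strictly increasing positive degrees.
\end{prop}

\begin{proof}
Set $w_k=S^k(w)$ and $D_k=w_k(0)$. By Lemma \ref{double}, the $w_k$ are quasi-primary and nilpotent, and their weights at least double at each step. Since $w_k\notin TV$, Proposition \ref{mo}(2) gives $D_k\neq0$. The $D_k$ commute because the $w_k$ lie in the commutative vertex subalgebra generated by $w$.
\end{proof}

\begin{rem}\label{explicit}
If $w$ is primary and nilpotent of weight $h\geq2$, then skew-symmetry gives $w(0)\omega=(h-1)Tw$, and $w(0)Tw=0$. Hence $\omega+sTw$ is a conformal vector for every $s\in\C$.
\end{rem}

\section{Shape of Nilpotent Vectors of Minimal Weight}

The operator $R$ is not an automorphism of $V$. Nevertheless, it preserves nilpotency of homogeneous vectors.

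\begin{lem}\label{transport}
If $w$ is homogeneous and nilpotent (resp.\ square-zero), then $R^{-1}w$ is nilpotent (resp.\ square-zero).
\end{lem}

\begin{proof}
Set $h=\wt w$ and $\tilde w=R^{-1}w$. Proposition \ref{zhu} gives
$$R\,Y(\tilde w,z)\,R^{-1}=e^{hz}\sum_{m\in\Z}w(m)(e^z-1)^{-m-1}.$$
Hence there are scalars $\gamma_{n,m}$ with
$$R\,\tilde w(n)\,R^{-1}=\sum_{m\geq n}\gamma_{n,m}\,w(m).$$
Apply both sides to $w$. If $w(m)w=0$ for all $m\geq n$, we obtain $\tilde w(n)\tilde w=0$. Thus $\tilde w$ is commutative, and it is square-zero if $w$ is. If $w$ is nilpotent and $n\geq0$, the right side is locally nilpotent, and hence so is $\tilde w(n)$.
\end{proof}

\begin{prop}\label{primary}
\mbox{}
\begin{enumerate}
\item Let $w$ have minimal weight among the nonzero homogeneous nilpotent vectors of positive weight. Then $L(n)w\in\C\1$ for all $n\geq1$.
\item Let $w$ have minimal weight among the nonzero homogeneous square-zero vectors. Then $w$ is primary of positive weight.
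\end{enumerate}
\end{prop}

\begin{proof}
(1) The vector $R^{-1}w$ equals $w$ plus terms of lower weight. Remove its component in $V_0$. By Lemmas \ref{transport} and \ref{low}, the lowest component of what remains is nilpotent. By minimality this component is $w$, so $(R^{-1}-1)w\in\C\1$. Since $R^{-1}-1$ kills $\1$,
$$-\sum_{j\geq1}c_jL(j)w=\log(R^{-1})w=(R^{-1}-1)w\in\C\1.$$
The terms on the left have distinct weights, and $c_1c_2\neq0$. Hence $L(1)w$ and $L(2)w$ lie in $\C\1$. The operators $L(n)$ with $n\geq3$ are multiples of iterated commutators of $L(1)$ and $L(2)$, so they kill $w$.

(2) A nonzero multiple of $\1$ is not square-zero, so $\wt w>0$. The lowest component of $R^{-1}w$ is square-zero, and minimality gives $R^{-1}w=w$. As in (1), it follows that $L(n)w=0$ for all $n\geq1$.
\end{proof}

We can now state the criterion for a general simple VOA.\begin{thm}\label{criterion}
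For a simple VOA $V$ of strong CFT type, the following conditions are equivalent.
\begin{enumerate}
\item $\Aut^+V\neq\{1\}$.
\item $V$ has a nilpotent vector outside $\C\1$.
\item $V$ has a nonzero nilpotent vector that is either primary of positive weight or quasi-primary of weight two.
\item $\Aut^+V$ contains $\exp\mathfrak a$ for an infinite-dimensional space $\mathfrak a$ of commuting locally nilpotent derivations.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{top} shows that (1) implies (2). Assume (2). By Lemma \ref{low} there is a vector $w$ as in Proposition \ref{primary}(1). It is primary if $\wt w\geq3$, and quasi-primary if $\wt w=2$. If $\wt w=1$, it is primary because $L(1)V_1=0$. This gives (3). Proposition \ref{vector} shows that (3) implies (4), and (4) clearly implies (1).
\end{proof}

\section{Structure of the Automorphism Group in the $C_2$-Cofinite Case}

In this section, $V$ is a simple $C_2$-cofinite VOA of strong CFT type. The letter $C$ denotes constants that do not depend on $n$.

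\begin{lem}\label{sqrt}
Let $D$ be a derivation of $V$.
\begin{enumerate}
\item If $D$ is locally nilpotent, then $D^mV_n=0$ for $m>C\sqrt n$.
\item If $D$ has degree $0$, then its eigenvalues on $V_n$ have absolute value at most $C\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{gn}, $V_n$ is spanned by products of at most $\sqrt{2n}$ vectors of the finite-dimensional space $U=V_1\oplus\dots\oplus V_M$. In (1), a fixed power of $D$ kills $U$. In (2), we may choose the factors from a homogeneous basis of $U$ consisting of generalized eigenvectors. Both assertions now follow from the Leibniz rule.
\end{proof}

\begin{lem}\label{sq}
Suppose that $V$ has a nonzero derivation $D$ that either has degree $0$ or is locally nilpotent of positive degree. Then $V$ has a nonzero square-zero vector.
\end{lem}

\begin{proof}
Assume that it has none. Then for each nonzero homogeneous $y$, the vectors $y_k=S^k(y)$ are nonzero and satisfy $\wt y_k\leq2^k\wt y$.

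Suppose first that $D$ is locally nilpotent. Choose a homogeneous $u$ with $y=Du\neq0$ and $Dy=0$. If $x=D^mv$ and $Dx=0$, then
$$D^{2m}(v(n)v)=\binom{2m}{m}\,x(n)x,\qquad D(x(n)x)=0.$$
By induction, $y_k=D^{2^k}u_k$ for a homogeneous $u_k$, and $\wt u_k\leq\wt y_k$. Lemma \ref{sqrt}(1) gives $2^k\leq C\sqrt{2^k\wt y}$ for all $k$, which is impossible.

Otherwise $D$ has degree $0$ and has a homogeneous eigenvector $y$ with eigenvalue $\lambda\neq0$. Then $Dy_k=2^k\lambda y_k$, and Lemma \ref{sqrt}(2) gives the same contradiction.
\end{proof}

We next show that a single locally nilpotent derivation produces many others. For $y,v\neq0$, let $o_y(v)\in\Z$ be the lowest power of $z$ occurring in $Y(y,z)v$.

\begin{lem}\label{order}
Let $y\neq0$ be homogeneous of positive weight. Then $o_y(v)\leq C\sqrt n$ for all $n\geq1$ and all nonzero $v\in V_n$.
\end{lem}

\begin{proof}
Since $V$ is simple and $V_0=\C\1$, there is a homogeneous $u$ with $u(r)y=\1$, where $r=\wt u+\wt y-1$. The products $u(j)y$ with $j>r$ vanish by the grading. The commutator formula gives
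\begin{align}
(z-x)^r\,[Y(u,z),Y(y,x)]&=\sum_{k\in\Z}x^kz^{-k-1},\label{c1}\\
(z-x)^{r+1}[Y(u,z),Y(y,x)]&=0.\label{c2}
\end{align}
Set $J=o_y(v)$ and $m=-o_u(v)$, and let $v'\neq0$ be the coefficient of $z^{-m}$ in $Y(u,z)v$.

Apply \eqref{c1} to $v$ and take the coefficient of $x^{J-1}z^{-J}$. The right side gives $v$. The term containing $Y(u,z)Y(y,x)v$ contributes nothing, so the other term must contribute, and $m\geq J$. Next apply \eqref{c2} to $v$ and take the coefficient of $z^{-m}$. This shows that $x^{r+1}Y(y,x)v'\in x^JV[[x]]$. Therefore
$$\wt v'\leq n+\wt u-J,\qquad o_y(v')\geq J-r-1.$$
Repeating this step $k$ times produces a nonzero vector, whose weight is nonnegative. Hence
$$kJ\leq n+k\wt u+(r+1)k(k-1)/2.$$
Taking $k=\lceil\sqrt n\,\rceil$ proves the lemma.
\end{proof}

\begin{prop}\label{large}
Suppose that $V$ has a nonzero locally nilpotent derivation $D$ of degree $d>0$. Then there is a graded Lie algebra $\n=\bigoplus_{m>0}\n_m$ of locally nilpotent derivations such that $\exp\n$ is a subgroup of $\Aut^+V$ and
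\begin{equation}\label{growth}
\sum_{m\leq n+C\sqrt n}\dim\n_m\ \geq\ \frac{\dim V_n}{Cn}-C\qquad\text{for all }n\geq1.
\end{equation}
\end{prop}

\begin{proof}
Set $I=\ker D\cap\im D$. This is a nonzero graded $T$-stable subspace of $V_{\geq1}$, and $y(n)v\in I$ whenever $y\in I$ and $v\in\ker D$. Define
$$B=\{b\in V_{\geq2}\mid T^kb\in I\text{ for some }k\geq0\},\qquad \n=\{b(0)\mid b\in B\}.$$
We use the identity
\begin{equation}\label{mode}
(T^kb)(k)=(-1)^kk!\,b(0).
\end{equation}
If $b,c\in B$ and $T^kb,T^lc\in I$, then $T^l(b(0)c)=b(0)T^lc\in I$ by \eqref{mode}. Since $[b(0),c(0)]=(b(0)c)(0)$, the space $\n$ is a graded Lie algebra.

Let $\Sigma$ be a finite set of operators $y_i(k_i)$, with homogeneous $y_i=Du_i\in I$ and $k_i\geq0$. We claim that each homogeneous $v$ is killed by all sufficiently long products from $\Sigma$. If $Dv=0$, then
$$m!\,y_{i_1}(k_{i_1})\cdots y_{i_m}(k_{i_m})v=D^m\bigl(u_{i_1}(k_{i_1})\cdots u_{i_m}(k_{i_m})v\bigr).$$
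The vector in parentheses has weight at most $\wt v+m\max_i\wt u_i$. By Lemma \ref{sqrt}(1), the right side vanishes for large $m$. For general $v$, use induction on the least $j$ with $D^jv=0$. The elements of $\Sigma$ commute with $D$. So if all products of length $m$ kill $Dv$, they send $v$ to finitely many vectors of $\ker D$, and the first case applies.

By the claim and \eqref{mode}, each finite subset of $\n$ acts nilpotently on a finite-dimensional stable subspace containing any given vector. As $V$ is finitely generated, the subset generates a nilpotent Lie algebra. The Baker--Campbell--Hausdorff formula shows that $\exp\n$ is a subgroup of $\Aut^+V$.

It remains to count. For $k\geq1$, the operator $D^k$ embeds $(V_n\cap\ker D^{k+1})/(V_n\cap\ker D^k)$ in $I_{n+kd}$, and this quotient is zero for $k>C\sqrt n$. Now fix a nonzero homogeneous $y\in I$. By Lemma \ref{order}, a vector $v\in V_n\cap\ker D$ is determined by the coefficients of $z^j$ in $Y(y,z)v$ with $j\leq C\sqrt n$. These coefficients lie in $I$ and have distinct weights. Thus, for a suitable $C$ and $N=\lfloor n+C\sqrt n\rfloor\geq2$,
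$$\dim V_n\leq2\sum_{m=1}^N\dim I_m\leq2N\dim I_N,$$
where the second inequality holds because $T$ is injective on $I$.

By Proposition \ref{mo}(2), the kernel of $B_m\to\n_{m-1}$ is $TB_{m-1}$ for $m\geq3$, and it has dimension at most $\dim V_1$ for $m=2$. Summing over $m\leq N$ gives
$$\sum_{m<N}\dim\n_m\geq\dim B_N-\dim V_1\geq\dim I_N-\dim V_1.$$
This proves \eqref{growth}.
\end{proof}

We now combine these results with those of Section 4.

\begin{thm}[Main Theorem]\label{main}
Let $V$ be a simple $C_2$-cofinite VOA of strong CFT type over $\C$. Exactly one of the following holds.
\begin{enumerate}
\item $V$ has no nonzero square-zero vector. In this case $V_1=0$, the vector $\omega$ is the only conformal vector, and $\Aut V=\Aut_\omega V$ is finite.
\item $V$ has nonzero primary square-zero vectors of arbitrarily large weight. In this case $V$ has infinitely many conformal vectors, and $\Aut^+V$ contains a subgroup $\exp\n$ satisfying \eqref{growth}.
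\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $V$ has a nonzero square-zero vector. By Lemma \ref{low} and Proposition \ref{primary}(2), it has a primary one. Lemma \ref{double} gives primary ones of unbounded weight, and they are nilpotent by Lemma \ref{sqnil}. Now (2) follows from Remark \ref{explicit} and Propositions \ref{vector} and \ref{large}.

Suppose that $V$ has no nonzero square-zero vector. By Lemma \ref{sq}, it has no nonzero locally nilpotent derivation of positive degree. Theorem \ref{criterion} and Proposition \ref{vector} then give $\Aut^+V=\{1\}$. By Lemma \ref{sq} again, $V$ has no nonzero derivation of degree $0$. The group $\Aut_\omega V$ is algebraic, and its Lie algebra consists of such derivations \cite{DG2}. Hence it is finite.

Finally, let $0\neq a\in V_1$. The derivation $a(0)$ has degree $0$, so $a(0)=0$. By the commutator formula, $a(1)$ is then a derivation, and it is locally nilpotent. The invariant form on $V_1$ is nondegenerate \cite{Li}, so $a(1)b=\1$ for some $b\in V_1$. Thus $a(1)^mb(-1)^m\1=m!\,\1$ for all $m$, contradicting Lemma \ref{sqrt}(1). Hence $V_1=0$, and Proposition \ref{mo} completes the proof of (1).
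\end{proof}

A square-zero vector remains square-zero in any larger vertex algebra. This gives the following consequence.

\begin{cor}
Let $U$ and $V$ be simple $C_2$-cofinite VOAs of strong CFT type, and suppose that $U$ embeds in $V$ as a vertex algebra. If $\Aut V$ is finite, then so is $\Aut U$.
\end{cor}

\section{Vertex Operator Algebras with a Unique Conformal Vector}

\subsection{Central charge at most one}\mbox{}

Let $L(c,h)$ be the irreducible Virasoro module of central charge $c$ and lowest weight $h$. The minimal models are the VOAs $L(c_{p,q},0)$, where $c_{p,q}=1-6(p-q)^2/pq$ and $p,q\geq2$ are coprime.

\begin{thm}\label{minimal}
Let $V$ be a simple VOA of strong CFT type in which $\omega$ generates a minimal model. Then $\omega$ is the only conformal vector of $V$, and $\Aut V$ is finite.
\end{thm}

\begin{proof}
A minimal model is rational \cite{Wa} and $C_2$-cofinite \cite{DLM}. Hence $V$ is a finite direct sum of irreducible Virasoro modules. These are $C_2$-cofinite \cite{ABD}, so $V$ is $C_2$-cofinite. The weights of its primary vectors are bounded, which excludes case (2) of Theorem \ref{main}.
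\end{proof}

This covers every simple unitary VOA with $c<1$.

Let $V_{\Z\alpha}^+$ be the fixed subalgebra of the rank one lattice VOA $V_{\Z\alpha}$ under the lift of $-1$. We use the following facts \cite{DG1}.
\begin{itemize}
\item The group $G=PGL_2(\C)$ acts on $V_{A_1}$, and $V_{A_1}=\bigoplus_{j\geq0}U_{2j}\otimes L(1,j^2)$, where $U_{2j}$ is the module of binary forms of degree $2j$.
\item If $(\alpha,\alpha)=2k^2$, then $V_{\Z\alpha}^+\cong V_{A_1}^\Gamma$ with $\Gamma$ dihedral of order $2k$.
\item If $(\alpha,\alpha)=2n$ and $n$ is not a square, then $V_{\Z\alpha}^+$ is a direct sum of pairwise non-isomorphic modules $L(1,h)$. Its weight two space is $\C\omega$ for $n>2$, and $V_{\Z\alpha}^+\cong L(\frac12,0)^{\otimes2}$ for $n=2$.
\end{itemize}

\begin{lem}\label{null}
Let $w\in V_{A_1}$ be a nonzero commutative primary vector of weight $j^2>0$. As a binary form of degree $2j$, it has a root of multiplicity greater than $j$.
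\end{lem}

\begin{proof}
For $t\in U_{2j}^{\otimes m}$, let $F_t$ be its image under the map $u_1\otimes\dots\otimes u_m\mapsto Y(u_1,z_1)\cdots Y(u_m,z_m)\1$. Since $w$ is commutative, $F_{w^{\otimes m}}$ is a power series, so all its coefficients have positive weight.

Let $t$ be the projection of $w^{\otimes m}$ to the $G$-invariants. The coefficients of $F_t$ then lie in $V_{A_1}^G=L(1,0)$ and have positive weight. Their span is graded. It is stable under $L(n)$ for $n\geq1$, because
$$L(n)F_t=\sum_i\bigl(z_i^{n+1}\partial_{z_i}+j^2(n+1)z_i^n\bigr)F_t.$$
A nonzero vector of least weight in this span would be a singular vector of the irreducible module $L(1,0)$. Hence $F_t=0$, and $t=0$ by Proposition \ref{inj}.

As $m\geq1$ is arbitrary, every homogeneous $G$-invariant polynomial of positive degree vanishes at $w$. The assertion is now Hilbert's description of the null cone of binary forms.
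\end{proof}

\begin{thm}\label{cone}
Let $V$ be $V_{\Z\alpha}^+$ with $(\alpha,\alpha)\geq4$, or $V_{A_1}^\Gamma$ for a finite non-cyclic subgroup $\Gamma$ of $PGL_2(\C)$. Then $\omega$ is the only conformal vector of $V$, and $\Aut V=\Aut_\omega V$.
\end{thm}

\begin{proof}
These VOAs are simple and have $V_1=0$. Either $V_2=\C\omega$, or $V_2$ is spanned by two orthogonal Virasoro vectors. In both cases $w(1)w\neq0$ for $0\neq w\in V_2$. By Theorem \ref{criterion} and Proposition \ref{mo}, it remains to exclude a nonzero commutative primary vector $w$ of weight $h>0$.

If $V=V_{A_1}^\Gamma$, then the root in Lemma \ref{null} is unique, so it is fixed by $\Gamma$. This is impossible, because a finite subgroup of $PGL_2(\C)$ fixing a point of $\mathbb P^1$ is cyclic.

In the remaining case, $V$ is a multiplicity-free Virasoro module. The invariant form is therefore nondegenerate on $\C w$. This means that $w(2h-1)w\neq0$, so $w$ is not commutative.
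\end{proof}

\begin{rem}
The lattice VOA $V_{\Z\alpha}$ contains the square-zero vector $e^\alpha$. According to the recent preprints \cite{GR,Xu}, the lattice VOAs and the VOAs of Theorem \ref{cone} exhaust the strongly rational VOAs whose central charge and effective central charge are both $1$. Granting that classification, such a VOA has a unique conformal vector if and only if $V_1=0$.
\end{rem}

\subsection{Principal $W$-algebras}\mbox{}

Let $K$ be a commutative differential $\C$-algebra that is a domain. Let $E$ be a Euclidean space with orthonormal basis $x_1,\dots,x_l$, and let $K\{E\}=K[x_i^{(n)}\mid n\geq0]$ be the ring of differential polynomials. For $P\in K\{E\}$, define differential operators
$$D_i(P)=\sum_{n\geq0}\frac{\partial P}{\partial x_i^{(n)}}\,\partial^n,\qquad 
\Phi(P)=\sum_{i=1}^lD_i(P)\circ\partial\circ D_i(P)^*,$$
where $*$ denotes the formal adjoint. The operator $\Phi(P)$ does not depend on the orthonormal basis.

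\begin{lem}\label{reflection}
Let $\Gamma$ be a finite reflection group on $E$ with $E^\Gamma=0$. If $P\in K\{E\}^\Gamma$ and $\Phi(P)=0$, then $P\in K$.
\end{lem}

\begin{proof}
We use induction on $l$, for all $K$ at once. If $l=1$, then $D_1(P)=0$, because differential operators over a domain form a domain. Hence $P\in K$, and this case does not use invariance.

Let $l\geq2$. Let $\Gamma'$ be generated by all simple reflections but one, let $E'$ be the span of their roots, and let $\ell$ be the line orthogonal to $E'$. Subtract the constant term of $P$, and suppose that $P\neq0$. Write $P=\sum_kP_k$, where $P_k$ has degree $k$ in the variables of $E'$ and their derivatives. Each $P_k$ is $\Gamma'$-invariant, and $P_1=0$ because $(E')^{\Gamma'}=0$. Let $k$ be minimal with $P_k\neq0$.

If $k=0$, then the part of $\Phi(P)$ of degree zero is the operator $\Phi(P_0)$ formed in $K\{\ell\}$. The case $l=1$ gives $P_0\in K$, a contradiction.

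If $k\geq2$, then the direction $\ell$ contributes to $\Phi(P)$ only in degrees at least $2k$. So the part of degree $2k-2$ is the operator $\Phi(P_k)$ formed in $K'\{E'\}$, where $K'=K\{\ell\}$. By induction $P_k\in K'$, again a contradiction.
\end{proof}

Let $\g$ be a simple Lie algebra of rank $l$, and let $W^k(\g)$ be its universal principal $W$-algebra at a non-critical level $k$. It is a VOA of CFT type with zero weight one space. The Miura map embeds it in the Heisenberg vertex algebra of rank $l$, whose underlying space is $\C\{E\}$. The images of the $l$ strong generators have the form
$$P_i(x_1,\dots,x_l)+(\text{terms of lower polynomial degree}),$$
where $P_1,\dots,P_l$ are basic invariants of the Weyl group; see \cite[Chapter 15]{FB} and \cite{Ar}.

\begin{thm}\label{walg}
Let $V$ be a finite tensor product of universal principal $W$-algebras at non-critical levels. Every commutative vector of $V$ lies in $\C\1$. Consequently $\omega$ is the only conformal vector, and $\Aut V=\Aut_\omega V$.
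\end{thm}

\begin{proof}
Embed $V$ in $\C\{E\}$ by the product of the Miura maps, and let $\Gamma$ be the product of the Weyl groups. The $P_i$ are algebraically independent, and hence so is the family of all their derivatives. It follows that the part $P$ of highest polynomial degree of any nonzero $w\in V$ is a differential polynomial in the $P_i$. In particular, $P$ is $\Gamma$-invariant.

Let $m=\deg P$. By Wick's theorem, the part of degree $2m-2$ in $\sum_{n\geq0}\lambda^nw(n)w/n!$ comes from the single contractions of $P$ with itself. This is the Poisson $\lambda$-bracket $\{P_\lambda P\}$ for $\{x_i{}_\lambda x_j\}=\delta_{ij}\lambda$, which is the symbol of $\Phi(P)$ by the master formula \cite{BDK}. So if $w$ is commutative, Lemma \ref{reflection} gives $m=0$. The remaining assertions follow from Lemma \ref{top} and Proposition \ref{mo}.
\end{proof}

Each $L(c,0)$ is either a minimal model or isomorphic to some $W^k(\mathfrak{sl}_2)$. Since it is generated by $\omega$, we obtain:

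\begin{cor}
For every $c\in\C$, the vertex algebra $L(c,0)$ has exactly one conformal vector and no nontrivial automorphism.
\end{cor}

\section{The Moonshine Module over the Complex Numbers}

In this section, we exhibit a square-zero vector in a VOA with zero weight one space.

Let $M$ be the root lattice $A_2\oplus A_2\oplus A_1$. For $\beta\in M$, let $\mathrm{ht}\,\beta$ be the sum of its coefficients with respect to the simple roots, and set
$$N=\{\beta\in M\mid \mathrm{ht}\,\beta\equiv0\bmod 3\}.$$
The lattice $N$ contains no roots, so $(V_N^+)_1=0$.

The holy construction of type $A_2^{12}$ \cite[Chapter 24]{CS} shows that the Leech lattice $\Lambda$ contains all vectors $\sum m_if_i$ with $m_i\in\Z$ and $\sum m_i=0$. Here the $f_i$ are the roots forming the extended Dynkin diagram of $A_2^{12}$. The three roots in each component sum to zero, so $N$ embeds in $\Lambda$. All automorphisms of $V_N$ acting as $-1$ on $N\otimes\C$ are conjugate. Together with \cite{FLM}, this gives embeddings
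$$V_N^+\subset V_\Lambda^+\subset V^\natural.$$

Identify $V_M$ with the simple affine VOA of level one for $\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$, using the trace forms. Let $\zeta=e^{2\pi i/3}$. Let $\sigma$ be the automorphism acting as $\zeta^{\mathrm{ht}\,\beta}$ in lattice degree $\beta$, and let $\tau$ be induced by $X\mapsto-X^t$. Then $V_M^\sigma=V_N$, and $\tau$ is a lift of $-1$. Hence
$$V_M^{\langle\sigma,\tau\rangle}\cong V_N^+.$$

Let $Z_1$ and $Z_2$ be the copies of the matrix $Z=E_{12}+E_{23}+E_{31}$ in the two summands $\mathfrak{sl}_3$, and set
$$u=Z_1+iZ_2,\qquad v=i(Z_1^t+iZ_2^t).$$
The matrices $Z$ and $Z^t$ span a Cartan subalgebra, and the span of $u$ and $v$ is isotropic. So $u$ and $v$ generate a commutative vertex algebra $A$, which is the polynomial ring in $u,v$ and their derivatives. We write $ab$ for $a(-1)b$ and $a'$ for $Ta$ in $A$.

Let $e,h,f$ be the standard basis of the summand $\mathfrak{sl}_2$. In $A\otimes V_{A_1}$, define
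$$X=u^2e-uv\,h-v^2f,\qquad\Omega=u'v-uv',\qquad w=(u^3+iv^3)(X-\Omega).$$
As a matrix over $A$, the element $X$ is the generic nilpotent element of $\mathfrak{sl}_2$.

\begin{lem}\label{example}
The vector $w$ is a nonzero square-zero vector of weight $6$, fixed by $\sigma$ and $\tau$.
\end{lem}

\begin{proof}
The coefficient of $e$ in $w$ is nonzero. The automorphism $\sigma$ multiplies $u,e$ by $\zeta$ and $v,f$ by $\zeta^{-1}$, so it fixes $w$. We have
$$\tau u=iv,\quad\tau v=-iu,\quad\tau e=-f,\quad\tau f=-e,\quad\tau h=-h.$$
Thus $\tau$ changes the sign of each of $X$, $\Omega$ and $u^3+iv^3$, and it fixes $w$.

Write $a(z)=e^{zT}a$ for $a\in A$. As a matrix, $X=s\bar s$, where $s$ is the column $(u,v)^t$ and $\bar s$ is the row $(-v,u)$. Set $X_z=s(z)\bar s(z)$ and
$$\delta=\bar s(z)s=-\bar s\,s(z)=z\Omega+O(z^2).$$
Then
\begin{align*}
\mathrm{tr}(X_zX)&=-\delta^2=-z^2\Omega^2+O(z^3),\\
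[X_z,X]&=\delta\,\bigl(s(z)\bar s+s\,\bar s(z)\bigr)=2z\Omega X+O(z^2).
\end{align*}
At level one, $\xi(-1)\xi=0$ for every nilpotent $\xi\in\mathfrak{sl}_2$. This is a polynomial identity in $u$ and $v$, so it also holds for the matrix $X$ with coefficients in $A$. The affine operator product expansion now gives
$$Y(X,z)X=z^{-2}\,\mathrm{tr}(X_zX)+z^{-1}[X_z,X]+O(z)=-\Omega^2+2\Omega X+O(z).$$
Hence
$$Y(X-\Omega,z)(X-\Omega)=(-\Omega^2+2\Omega X)-2\Omega X+\Omega^2+O(z)=O(z).$$
Multiplying by $p(z)p$, where $p=u^3+iv^3$, gives $Y(w,z)w=O(z)$.
\end{proof}

Both $V_N^+$ and $V^\natural$ are simple and $C_2$-cofinite \cite{ABD,DLM}. Moreover, $\log\dim V^\natural_n\sim4\pi\sqrt n$, because the character of $V^\natural$ is $j-744$. A derivation of degree $m>0$ that kills $\omega$ commutes with $L(0)$ and is therefore zero, so $\dim\n_m\leq\dim V_{m+2}$. Theorem \ref{main} and Lemma \ref{example} now give:

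\begin{thm}\label{moon}
The VOA $V_N^+$ of central charge $5$ and the complex moonshine module both satisfy case (2) of Theorem \ref{main}. The group $\Aut^+V^\natural$ contains a subgroup $\exp\n$ with
$$\log\sum_{m\leq n}\dim\n_m\sim4\pi\sqrt n.$$
\end{thm}

\begin{rem}
Two questions remain open. We do not know whether a unitary VOA with $V_1=0$ and $1<c<5$ can contain a nonzero square-zero vector. Also, in case (2) we have determined the growth of $\Aut^+V$, but not a set of generators.
\end{rem}

\end{document}
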